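\documentclass[letterpaper,oneside,reqno]{amsart}
\usepackage{mathtools,amsthm,amsfonts,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\wt}{\operatorname{wt}}

\title[Rank drop of every order in face-splitting products]
{Rank Drop of Every Order in Face-Splitting Matrix Products:\\ Beyond the Double Six}
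\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $k$ pairs $(x_i,y_i)\in\PP^m\times\PP^n$, let $Z_k$ be the matrix with rows
$x_i^\top\otimes y_i^\top$. Connelly, Agarwal, Ergur and Thomas proved that six pairs in
general position in $\PP^2\times\PP^2$ make $Z_6$ drop rank exactly when they come from a
double six on a cubic surface. We extend this theorem to all $m\ge2$, all $n$ and $k$, and
every value of the rank. Suppose that the $x_i$ are distinct and the $y_i$ span $\PP^n$, and
write $\rank(Z_k)=n+1+\delta$. We show that the pairs are covered by a hypersurface through the
$x_i$, a scroll through the $(x_i,y_i)$, and a scroll through the $(x_i,y_i^*)$, where $y^*$ is
the Gale transform of $y$. The weighted degrees of these three objects add up to at most
$\delta$, and to exactly $\delta$ if $m=2$. For any twelve or more points $x_i\in\PP^2$ in
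uniform position, we determine the least rank attained by points $y_i$ in linearly general
position, and all rank deficient configurations that attain it.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$ and study the following question.

\begin{prob}\label{prob:main}
Let $(x_i,y_i)\in\PP^m\times\PP^n$ for $i=1,\dots,k$, where $m\ge2$ and the $y_i$ span $\PP^n$.
Form the face-splitting product
\[
Z_k=\begin{bmatrix}x_1^\top\otimes y_1^\top\\ \vdots\\ x_k^\top\otimes y_k^\top\end{bmatrix}.
\]
For each $\delta\ge0$, what geometry is responsible for $\rank(Z_k)=n+1+\delta$?
\end{prob}

The case $m=n=2$ comes from two-view reconstruction in computer vision. The central theorem of
Connelly, Agarwal, Ergur and Thomas \cite[Section 6.2]{CAET} treats six pairs in general
position. It says that $Z_6$ is rank deficient if and only if one cubic surface is the blow up
of the plane at the $x_i$ and also at the $y_i$, with the twelve exceptional curves forming a
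double six. By a classical result (Lemma~\ref{lem:coble}), this condition means that a
homography sends each $x_i$ to $y_i^*$, where $y_1^*,\dots,y_6^*$ is the Gale transform of
$y_1,\dots,y_6$.

A single dependency $\sum\lambda_i\,x_i\otimes y_i=0$ translates directly into a statement about
Gale transforms. The difficulty in Problem~\ref{prob:main} is to understand many dependencies at
once. In $\PP^2\times\PP^2$ one can already see three different reasons for a small rank.
\begin{enumerate}
\item The $x_i$ lie on a curve of low degree. For instance, pairs matched by an isomorphism of
conics give rank at most $5$.
\item The $y_i$ are a function of low degree of the $x_i$. For instance, $y_i=Hx_i$ gives rank
at most $6$.
\item The $y_i^*$ are a function of low degree of the $x_i$. This is the double six.
\end{enumerate}
We prove that these three reasons account for every pair, in all dimensions and for all ranks,
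once the functions are allowed to take linear spaces as values. We call such functions
\emph{scrolls}.

\subsection{Related work}
For $m=n=2$, the paper \cite{CAET} characterizes rank deficiency for $k\le6$. Connelly, Thomas
and Vinzant \cite{CTV} continue with $k=7,8,9$, using cubic curves and Cremona transformations
under a semi-genericity assumption. Ballico \cite{Ballico} classifies circuits of four and five
points on arbitrary Segre varieties. The link between double sixes, determinantal varieties and
the Gale transform goes back to Coble \cite{Coble}. It is developed by Dolgachev and Kapranov
\cite{DK}, and by Eisenbud and Popescu \cite{EP}, who find Gale dual Veronese images for the
finite sections of a Segre variety by a linear space of complementary dimension.

The column space of $Z_k$ is the Schur product of two linear codes. For two configurations in
linearly general position, Mirandola and Z\'emor \cite{MZ} describe the extremal case
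$\delta=m$. Couvreur, Tan{\i}sal{\i} and Z\'emor \cite{CTZ} treat $\delta=m+1$ when $x_i=y_i$.
That symmetric situation is the subject of Castelnuovo theory \cite{Harris,Petrakiev}. When the
$y_i$ are a Veronese image of the $x_i$, the number $\delta$ is a first difference of a Hilbert
function, and for $m=2$ its relation to curves through the points was studied by Ellia and
Peskine \cite{ElliaPeskine}. In the present paper both the $y_i$ and $\delta$ are arbitrary.

Two classical ideas enter the proofs. The map \eqref{eq:mu} is the end of a Beilinson complex
\cite{Beilinson}, and the local computation in Proposition~\ref{prop:plane}(2) is the simplest
case of linkage \cite{PS}.

\subsection*{Summary of results and organization of the paper}
Section~\ref{sec:prep} restates Problem~\ref{prob:main} in a self-dual form, and
Section~\ref{sec:scrolls} introduces scrolls.

Section~\ref{sec:arbitrary} contains the main result, {\bf Theorem~\ref{thm:main}}, whose only
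hypothesis is that the $x_i$ are distinct. It provides a hypersurface of degree $d$, a scroll
of rank $r$ and degree $e$, and a scroll of rank $r^*$ and degree $e^*$. For each $i$, the first
contains $x_i$, or the second contains $(x_i,y_i)$, or the third contains $(x_i,y_i^*)$.
Moreover
\[
\rank(Z_k)\ \ge\ n+1+d+(e+2r)+(e^*+r^*),\qquad\text{with equality if } m=2 .
\]

In Section~\ref{sec:general} the $y_i$ are in linearly general position.
{\bf Theorem~\ref{thm:dichotomy}} shows that if the $x_i$ lie on no hypersurface of degree
$\delta$, then one of the two scrolls spans its ambient space. {\bf Theorem~\ref{thm:veronese}}
deduces an infinite sequence of explicit characterizations in each dimension. The first member of
the sequence for the plane is the equivalence proved in \cite{CAET}. For $m=2$,
{\bf Theorem~\ref{thm:min}} computes the least possible rank, and {\bf Theorem~\ref{thm:list}}
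lists the configurations that attain it.

The degree $\delta$ in Theorem~\ref{thm:dichotomy} is optimal for $m=2$. For $m\ge3$ we
determine the optimal degree only up to a factor $m-1$ (Remark~\ref{rem:sharp}).
Appendix~\ref{sec:facts} states the classical results that we quote.

\section{Preparing the input}\label{sec:prep}

Fix vectors representing the $x_i$ and the $y_i$. Let $\xi_0,\dots,\xi_m$ be coordinates on
$\PP^m$, let $S_t$ be the space of forms of degree $t$, and put $A=S_1$. For $x\in\PP^m$, let
$A_x\subset A$ consist of the linear forms that vanish at $x$. The spaces $A_x$ are the fibers of
the subbundle $\Omega(1)\subset A\otimes\cO$, whose quotient is $\cO(1)$. A hypersurface of
degree $0$ is empty.

A form $f$ acts on $\CC^k$ by $fv=(f(x_1)v_1,\dots,f(x_k)v_k)$. This action is symmetric for the
dot product. We write $\varepsilon_1,\dots,\varepsilon_k$ for the standard basis of $\CC^k$.

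\begin{defn}
A {\bf step} of {\bf growth} $\delta$ consists of subspaces $V,E\subset\CC^k$ with $AV\subset E$
and $\dim E-\dim V=\delta$. Its {\bf dual} is $(E^\perp,V^\perp)$, which is again a step of growth
$\delta$. We denote by $\pi_i\in E^*$ the $i$th coordinate function on $E$.
\end{defn}

Note that $\pi_i$ annihilates $A_{x_i}V$.

Let $B\subset\CC^k$ be the column space of the matrix with rows $y_i^\top$. Then $D=AB$ is the
column space of $Z_k$. So Problem~\ref{prob:main} gives two steps of growth $\delta$.
\begin{enumerate}
\item The step $(B,D)$. Here $D^*$ is the row space of $Z_k$, and $\pi_i=x_i\otimes y_i$.
\item Its dual $(D^\perp,B^\perp)$. Here $(B^\perp)^*=\CC^k/B\cong\CC^{k-n-1}$, and $\pi_i$ is
the class $y_i^*$ of $\varepsilon_i$.
\end{enumerate}
The vectors $y_1^*,\dots,y_k^*$ are the {\bf Gale transform} of the $y_i$. Vectors in $\CC^s$ are
in {\bf linearly general position} if any $s$ of them are independent. If the $y_i$ have this
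property then so do the $y_i^*$, because a nonzero vector of $B$ then has at most $n$ zero
coordinates.

\section{Scrolls}\label{sec:scrolls}

\begin{defn}
Let $U$ be a vector space. A {\bf scroll} in $U$ of {\bf rank} $r\ge0$ and {\bf degree} $e$ is a
rational map $\phi$ from $\PP^m$ to the Grassmannian of $r$-dimensional subspaces of $U$, whose
Pl\"ucker coordinates are forms of degree $e$ with no common factor. Its {\bf weight} is
$\wt\phi=e+r$. An {\bf equation} of $\phi$ is a polynomial $g(x,u)$, homogeneous in $x$ and linear
in $u$, that vanishes whenever $u\in\phi(x)$. A pair $(x,u)$ {\bf lies on} $\phi$ if it satisfies
all the equations of $\phi$.
\end{defn}

If $\phi$ is defined at $x$, then $(x,u)$ lies on $\phi$ exactly when $u\in\phi(x)$. A scroll of
rank one is a rational map to $\PP(U)$. The {\bf span} of $\phi$ is the sum of the spaces
$\phi(x)$. It contains $u$ whenever $(x,u)$ lies on $\phi$.

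Let $\cG_\phi$ be the quotient of $U^*\otimes\cO$ by the equations of $\phi$. It is a torsion-free
sheaf of rank $r$ and degree $e$, and every torsion-free quotient of $U^*\otimes\cO$ arises in
this way. A pair $(x,u)$ lies on $\phi$ if and only if $u:U^*\to\CC$ factors through the fiber of
$\cG_\phi$ at $x$. The span of $\phi$ is dual to the image of $U^*\to H^0(\cG_\phi)$. On a general
line $L$ we have
\[
\cG_\phi|_L\cong\bigoplus_{j=1}^r\cO_L(p_j-1),\qquad p_j\ge1,\qquad \sum_j p_j=\wt\phi .
\]
We call $(p_1,\dots,p_r)$ the {\bf type} of $\phi$.

\begin{lem}\label{lem:span}
Let $\phi$ be a scroll of type $(p_j)$ and weight $w$.
\begin{enumerate}
\item We have $h^0(\cG_\phi(-1))\le\sum_j\binom{p_j-2+m}{m}$, and the span of $\phi$ has dimension
at most $\binom{w-1+m}{m}$.
\item If some pairs $(x_i,u_i)$ lie on $\phi$ and the $u_i$ are independent, then these $x_i$ lie
on a hypersurface of degree $w$.
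\end{enumerate}
\end{lem}

\begin{proof}
The restriction of a torsion-free sheaf $\cG$ to a general hyperplane $H$ is torsion-free, and
$h^0(\cG(t))\le\sum_{s\le t}h^0(\cG|_H(s))$. Restricting repeatedly, down to a line, gives
$h^0(\cG_\phi(t))\le\sum_j\dim S_{p_j-1+t}$. The case $t=-1$ is the first bound. The second
follows from $t=0$, since $p\mapsto\binom{p-1+m}{m}$ is a polynomial with nonnegative coefficients
and no constant term, and hence is superadditive. In (2), there are therefore fewer than
$\dim S_w$ points.
\end{proof}

\begin{defn}
A scroll $\psi$ in $E^*$ is {\bf adapted} to the step $(V,E)$ if $\psi(x)$ annihilates $A_xV$ for
general $x$.
\end{defn}

If $\psi$ is adapted, then $V\otimes A\otimes\cO\to\cG_\psi$ vanishes on $V\otimes\Omega(1)$, so
it factors through $V\otimes\cO(1)$. We obtain maps
\begin{equation}\label{eq:sections}
V\to H^0(\cG_\psi(-1)),\qquad E\to H^0(\cG_\psi)
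\end{equation}
that commute with multiplication by $A$. If the second map is injective then so is the first,
because a general linear form acts invertibly on $\CC^k$.

For the step $(B,D)$, an element of $D^*\subset\CC^{m+1}\otimes\CC^{n+1}$ annihilates $A_xB$ if
and only if it has the form $x\otimes y$. Hence the largest adapted scroll is
$\psi(x)=x\otimes\phi(x)$, where for general $x$
\begin{equation}\label{eq:phi}
\phi(x)=\{\,y\in\CC^{n+1} : x\otimes y\text{ is in the row space of }Z_k\,\}.
\end{equation}
Here $\cG_\psi=\cG_\phi(1)$. So if $\phi$ has rank $r$ and degree $e$, then $\wt\psi=e+2r$. Also,
$(x_i,\pi_i)$ lies on $\psi$ if and only if $(x_i,y_i)$ lies on $\phi$.

\section{Arbitrary configurations}\label{sec:arbitrary}

\begin{thm}\label{thm:main}
Let $x_1,\dots,x_k\in\PP^m$ be distinct, where $m\ge2$, and let $y_1,\dots,y_k$ span $\PP^n$. Let
$r$ and $e$ be the rank and degree of the scroll $\phi$ in \eqref{eq:phi}. There are a
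hypersurface $X\subset\PP^m$ of some degree $d\ge0$ and a scroll $\phi^*$ in $\CC^{k-n-1}$, of
some rank $r^*$ and degree $e^*$ and adapted to $(D^\perp,B^\perp)$, with the following
properties.
\begin{enumerate}
\item For every $i$, either $x_i\in X$, or $(x_i,y_i)$ lies on $\phi$, or $(x_i,y_i^*)$ lies on
$\phi^*$.
\item $\rank(Z_k)\ge n+1+d+(e+2r)+(e^*+r^*)$, and equality holds if $m=2$.
\end{enumerate}
\end{thm}

\begin{ex}
For $m=n=2$, the familiar rank deficient configurations of \cite{CAET,CTV} each use one term of
the formula.
\begin{center}
\begin{tabular}{c|l|l}
$\rank(Z_k)$ & configuration & nonzero invariants\\ \hline
$5$ & isomorphic conics & $d=2$\\
$5$ & double six & $r^*=1$, $e^*=1$\\
$6$ & isomorphic cubics & $d=3$\\
$6$ & homography & $r=1$, $e=1$\\
$7$ & quadratic Cremona transformation & $r=1$, $e=2$\\
$8$ & one general bilinear equation & $r=2$, $e=1$
\end{tabular}
\end{center}
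\end{ex}

The $x_i$ must be distinct. If $k=n+2$ and the first two pairs coincide, then $\delta=0$ and
$y_1^*\ne0$, so (1) and (2) cannot both hold.

\subsection{The case $m=2$}
Let $x_1,\dots,x_k\in\PP^2$ be distinct, and let $(V,E)$ be any step of growth $\delta$.
Multiplication $V\otimes A_x\to E$ defines a map $\mu$ of vector bundles and an exact sequence
\begin{equation}\label{eq:mu}
0\to\cK\to V\otimes\Omega(1)\xrightarrow{\ \mu\ }E\otimes\cO\to\cF\to0 .
\end{equation}
Each $\pi_i$ factors through the fiber of $\cF$ at $x_i$. Let $\cT$ be the torsion subsheaf of
$\cF$. We attach three objects to the step.
\begin{itemize}
\item The curve $X$ is the divisor of $\cT$. Each irreducible curve is counted with the length of
$\cT$ at its generic point.
\item The scroll $\psi$ in $E^*$ sends a general $x$ to the annihilator of $A_xV$. It is the
largest adapted scroll, and $\cG_\psi=\cF/\cT$.
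\item Put $K_x=\{w\in\CC^k: A_xw\subset V\}$. The scroll $\psi^*$ in $\CC^k/V=(V^\perp)^*$ sends a
general $x$ to $(AK_x+V)/V$.
\end{itemize}
The scroll $\psi^*$ is adapted to the dual step. Indeed, for $a\in A$, $a'\in A_x$, $w\in K_x$ and
$c\in E^\perp$ we have $(aw)\cdot(a'c)=(aa'w)\cdot c=0$. For the step $(B,D)$, the general fiber of
$\cK$ consists of the matrices $M$ in the null space of $Z_k$ with $Mx=0$. Thus $\cK$ takes the
place of the determinantal cubic surface of \cite{CAET}.

\begin{prop}\label{prop:plane}\
\begin{enumerate}
\item $\deg X+\wt\psi+\wt\psi^*=\delta$.
\item For every $i$, either $x_i\in X$, or $(x_i,\pi_i)$ lies on $\psi$, or
$(x_i,\varepsilon_i+V)$ lies on $\psi^*$.
\item Suppose that $\psi^*$ has rank $0$. Then $V=H^0(\cF(-1))$ and $E=H^0(\cF)$, and these two
sheaves have no higher cohomology. If moreover one of the spaces $V$, $E$ contains no
$\varepsilon_i$, then $\cF$ has no nonzero subsheaf with finite support.
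\end{enumerate}
\end{prop}

\begin{proof}
(1) The sequence \eqref{eq:mu} stays exact on a general line $L$, and
$\Omega(1)|_L\cong\cO_L\oplus\cO_L(-1)$. Taking Euler characteristics gives
\[
\delta=\chi(\cF|_L)-\chi(\cK|_L)=\deg X+\wt\psi-\chi(\cK|_L).
\]
It remains to compute $\chi(\cK|_L)$. Let $x\in L$ and let $\alpha,\beta$ be a basis of $A_x$.
These two forms have no common zero among the $x_j$. So the kernel of $V\otimes A_x\to E$ consists
of the tensors $\beta w\otimes\alpha-\alpha w\otimes\beta$ with $w\in K_x$, and it is canonically
$K_x\otimes\bigwedge^2A_x$. Since $\bigwedge^2(\Omega(1))=\cO(-1)$, this identifies $\cK|_L(1)$
with a subbundle of $\CC^k\otimes\cO_L$. Its fiber at $x$ is contained in $K_x$, and equals $K_x$
for general $x$. Every fiber contains $V_0=\{w:Aw\subset V\}$.

Multiplication $K_x\otimes(A/A_x)\to\CC^k/V$ now gives a map
$\cK|_L(2)\to(\CC^k/V)\otimes\cO_L$. On every fiber its kernel is $V_0\otimes(A/A_x)$. Its image is
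therefore a subbundle $\mathcal U$, with general fiber $\psi^*(x)$, and we have an exact sequence
\begin{equation}\label{eq:K}
0\to V_0\otimes\cO_L(-1)\to\cK|_L\to\mathcal U(-2)\to0 .
\end{equation}
The degree of $\mathcal U$ is $-\deg\psi^*$. Hence $\chi(\cK|_L)=\chi(\mathcal U(-2))=-\wt\psi^*$.

(2) Suppose that $x_i\notin X$ and that $(x_i,\pi_i)$ does not lie on $\psi$. Then $\pi_i$ does not
vanish on $\cT$, and near $x_i$ the sheaf $\cT$ is supported at $x_i$ alone. So $\cF$ has a section
supported at $x_i$ on which $\pi_i$ is nonzero.

Choose coordinates with $\xi_0(x_j)\ne0$ for all $j$ and $x_i=(1:0:0)$. Let $P=\CC[\sigma,\tau]$ be
the coordinate ring of the chart $\{(1:\sigma:\tau)\}$. Define $\alpha,\beta\in P^k$ by
\[
\alpha_j=\xi_1(x_j)-\sigma\,\xi_0(x_j),\qquad \beta_j=\xi_2(x_j)-\tau\,\xi_0(x_j).
\]
On this chart $\mu$ is the map $(b,c)\mapsto\alpha b+\beta c$ from $(V\otimes P)^2$ to
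$E\otimes P$, with products taken coordinatewise. Our section is represented by some
$u\in E\otimes P$ with $u_i(0,0)\ne0$. For some $N\ge1$ and $b,c,b',c'\in V\otimes P$ we have
\[
\sigma^Nu=\alpha b+\beta c,\qquad \tau^Nu=\alpha b'+\beta c'.
\]
Then $\alpha(\tau^Nb-\sigma^Nb')=\beta(\sigma^Nc'-\tau^Nc)$. As $\alpha_j$ and $\beta_j$ are
coprime for each $j$, there is $w\in P^k$ with
\begin{equation}\label{eq:w}
\beta w=\tau^Nb-\sigma^Nb',\qquad \alpha w=\sigma^Nc'-\tau^Nc .
\end{equation}
In particular $w(x)\in K_x$ at every point $x$ of the chart.

Let $J=(\sigma^N,\tau^N)$. If $j\ne i$, then one of $\alpha_j,\beta_j$ is a unit modulo $J$, so
$w_j\in J$ by \eqref{eq:w}. We claim that $w_i\notin J$. If $w_i=f\sigma^N+f'\tau^N$, then
\eqref{eq:w} shows that $\sigma^N$ divides both $b_i-\beta_if'$ and $c_i+\alpha_if'$. From
\[
\sigma^Nu_i=\alpha_i(b_i-\beta_if')+\beta_i(c_i+\alpha_if')
\]
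we get $u_i\in(\alpha_i,\beta_i)=(\sigma,\tau)$, a contradiction.

Now let $g\in V^\perp\otimes P$ be a dehomogenized equation of $\psi^*$. It vanishes on
$\xi_0w(x)$ for general $x$, so $\sum_j\xi_0(x_j)\,g_jw_j=0$. Hence $g_iw_i\in J$, and $g_i$ is not
a unit modulo $J$. This says that $g_i(0,0)=0$, which means that $(x_i,\varepsilon_i+V)$ satisfies
the equation $g$.

(3) The formula $w\mapsto\beta w\otimes\alpha-\alpha w\otimes\beta$ defines a map
$V_0\otimes\cO(-1)\to\cK$ on all of $\PP^2$. By \eqref{eq:K} it is an isomorphism along a general
line, and hence outside a finite set. By Lemma~\ref{lem:standard}(1) it is an isomorphism. Thus
\eqref{eq:mu} resolves $\cF$ by sums of $\cO(-1)$, $\Omega(1)$ and $\cO$. The bundles $\cO(-1)$,
$\cO(-2)$ and $\Omega(1)$ have no cohomology, and $\Omega$ has only $H^1(\Omega)=\CC$. It follows
that $H^0(\cF)=E$, that $h^0(\cF(-1))=\dim V$, and that the higher cohomology vanishes. There is a
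natural map $V\to H^0(\cF(-1))$, defined as in \eqref{eq:sections}. Its composition with
$(\pi_1,\dots,\pi_k)$ is the inclusion $V\subset\CC^k$, so it is an isomorphism.

Finally, a nonzero subsheaf supported at one point has nonzero sections in every twist. These give
nonzero vectors in both $V$ and $E$ with at most one nonzero coordinate.
\end{proof}

Parts (1) and (2) for the step $(B,D)$, with $\phi^*=\psi^*$, prove Theorem~\ref{thm:main} for
$m=2$.

\subsection{The case $m\ge3$}
We reduce to the plane by projection. Choose a three-dimensional subspace $A'\subset A$ such that
the projection $p:\PP^m\dashrightarrow\PP^2$ that it defines is regular and injective on
$\{x_1,\dots,x_k\}$. Every step for the points $x_i$ is also a step for the points $p(x_i)$. The
next lemma lifts adapted scrolls from $\PP^2$ to $\PP^m$. The pairs that are lost lie over a
hypersurface, and the degree of the scroll drops by the degree of that hypersurface.

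\begin{lem}\label{lem:cut}
Let $(V,E)$ be a step for the $x_i$, and let $\psi$ be a scroll over $\PP^2$ that is adapted to
it. There are an adapted scroll $\theta$ over $\PP^m$ and a hypersurface $Y\subset\PP^m$ with
$\deg Y+\wt\theta\le\wt\psi$, such that the following holds. If $(p(x_i),\pi_i)$ lies on $\psi$ and
$x_i\notin Y$, then $(x_i,\pi_i)$ lies on $\theta$.
\end{lem}

\begin{proof}
We work on the domain $Q$ of $p$. Its complement has codimension three, so line bundles on $Q$ and
their sections extend to $\PP^m$. As $p$ is flat, $\cH=p^*\cG_\psi$ is a torsion-free quotient of
$E\otimes\cO_Q$. Let $\cJ\subset\cH$ be the image of $V\otimes\Omega(1)$ under multiplication, and
let $\bar\cJ$ be its saturation. Then $\cH/\bar\cJ=\cG_\theta|_Q$ for an adapted scroll $\theta$,
whose rank is at most that of $\psi$.

Since $\psi$ is adapted, the map $V\otimes\Omega(1)\to\cH$ vanishes on the subbundle with fibers
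$V\otimes(A'\cap A_x)$. For $x\in Q$ we have $A_x/(A'\cap A_x)=A/A'$. So $\cJ$ is a quotient of the
trivial bundle $V\otimes(A/A')\otimes\cO_Q$. We may therefore choose a map $\cO_Q^\rho\to\cJ$ that
is an isomorphism at the generic point. The determinant of $\cO_Q^\rho\to\bar\cJ$ is a nonzero
form of degree $\deg\psi-\deg\theta$. Let $Y$ be the hypersurface that it defines.

On $Q\setminus Y$, the map $\cO^\rho\to\bar\cJ$ is an isomorphism in codimension one. By
Lemma~\ref{lem:standard}(1) it is an isomorphism there. So $\cJ=\bar\cJ$ and
$\cG_\theta=\cH/\cJ$ on $Q\setminus Y$. If $(p(x_i),\pi_i)$ lies on $\psi$, then $\pi_i$ factors
through the fiber of $\cH$ at $x_i$. It vanishes on $\cJ$ because it annihilates $A_{x_i}V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $m\ge3$]
Apply Proposition~\ref{prop:plane} to the points $p(x_i)$ and the step $(B,D)$. This gives a plane
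curve and two scrolls $\psi$, $\psi^*$. Apply Lemma~\ref{lem:cut} to $\psi$ and the step $(B,D)$,
and then to $\psi^*$ and the dual step. The first resulting scroll sends a general $x$ to the full
annihilator of $A_xB$, which is $x\otimes\phi(x)$. Let $\phi^*$ be the second. Take for $X$ the sum
of the cone over the plane curve and the two hypersurfaces $Y$.
\end{proof}

\section{Configurations in general position}\label{sec:general}

In this section the $x_i$ are distinct, $n\ge1$ and $k\ge n+2$. Suppose that the $y_i$ are in
linearly general position. Then all $y_i$ and $y_i^*$ are nonzero. Split $\{1,\dots,k\}$ into
disjoint sets $I_0$, $I$, $I^*$ on which the first, second and third alternative of
Theorem~\ref{thm:main}(1) hold. Call $I$ {\bf small} if $|I|\le n+1$, and call $I^*$ {\bf small} if
$|I^*|\le k-n-1$. At least one of them is small. Linearly general position and
Lemma~\ref{lem:span}(2) give the following.

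\begin{lem}\label{lem:small}
If $I$ is small, the $x_i$ with $i\in I$ lie on a hypersurface of degree $e+r$. Otherwise $\phi$
spans $\CC^{n+1}$. If $I^*$ is small, the $x_i$ with $i\in I^*$ lie on a hypersurface of degree
$e^*+r^*$. Otherwise $\phi^*$ spans $\CC^{k-n-1}$. \qed
\end{lem}

\subsection{The double six theorem in all dimensions}

\begin{thm}\label{thm:dichotomy}
Let $\rank(Z_k)=n+1+\delta$. Suppose that the $x_i$ lie on no hypersurface of degree $\delta$, and
that the $y_i$ are in linearly general position. Then one of the following holds.
\begin{enumerate}
\item The scroll $\phi$ spans $\CC^{n+1}$, and $(x_i,y_i)$ lies on it for all $x_i$ outside a
hypersurface of degree at most $\delta-e-2r$.
\item The scroll $\phi^*$ spans $\CC^{k-n-1}$, and $(x_i,y_i^*)$ lies on it for all $x_i$ outside a
hypersurface of degree at most $\delta-e^*-r^*$.
\end{enumerate}
\end{thm}

\begin{proof}
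If $I$ and $I^*$ were both small, all the $x_i$ would lie on a hypersurface of degree
$d+(e+r)+(e^*+r^*)\le\delta$. So exactly one of them is small. Add its hypersurface to $X$, and
apply Lemma~\ref{lem:small} to the other.
\end{proof}

Let $\nu_t$ denote the Veronese map of degree $t$. For two ordered configurations that span their
ambient spaces, we write $\sim$ for projective equivalence.

\begin{thm}\label{thm:veronese}
Let $t\ge0$ and $\delta_t=\binom{t+m}{m-1}$. Assume that $n+1\ge\binom{t+m}{m}$ and
$k-n-1\ge\binom{t+1+m}{m}$. Suppose that the $x_i$ lie on no hypersurface of degree $\delta_t$, and
that the $y_i$ are in linearly general position. Then
\[
\rank(Z_k)\ge n+1+\delta_t .
\]
Equality holds if and only if $(y_i)\sim(\nu_t(x_i))$ or $(y_i^*)\sim(\nu_{t+1}(x_i))$.
\end{thm}

\begin{proof}
Note that $\delta_t=\dim S_{t+1}-\dim S_t$. Suppose that $\delta\le\delta_t$. By
Theorem~\ref{thm:dichotomy}, one of the steps $(B,D)$ and $(D^\perp,B^\perp)$, say $(V,E)$, has an
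adapted scroll $\psi$ for which the first map in \eqref{eq:sections} is injective. In both cases
$\dim V\ge\dim S_t$.

Embed $\cG_\psi$ in some $\cO(M)^s$. Then map $\cO(M)^s$ to a line bundle by
\[
(f_1,\dots,f_s)\mapsto\sum_j\xi_0^{(M+1)j}\,\xi_1^{(M+1)(s-j)}f_j .
\]
This is injective on forms of degree at most $M$, because different summands involve different
powers of $\xi_0$. We obtain an injection $V\to S_N$ and a map $E\to S_{N+1}$ that commute with
multiplication by $A$. Let $V'\subset S_N$ be the image of $V$. By Lemma~\ref{lem:macaulay},
\[
\delta=\dim E-\dim V\ge\dim S_1V'-\dim V'\ge\delta_t .
\]
So $\delta=\delta_t$, and the same lemma gives $V'=fS_t$ for some form $f$. Thus $V\cong S_t$ and
$E\cong S_{t+1}$, compatibly with multiplication. The functional $\pi_i$ annihilates $A_{x_i}S_t$,
so it is a multiple of evaluation at $x_i$. Hence $V=S_t\lambda$ and $E=S_{t+1}\lambda$ for some
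$\lambda\in\CC^k$. No coordinate of $\lambda$ is zero, since $y_i\ne0$ and $y_i^*\ne0$. For the two
possible steps, this gives the two stated alternatives.

Conversely, if $B=S_t\lambda\cong S_t$, then $D=S_{t+1}\lambda$. If
$B^\perp=S_{t+1}\lambda\cong S_{t+1}$, then $D^\perp\supset S_t\lambda\cong S_t$. In both cases
$\delta\le\delta_t$.
\end{proof}

\begin{ex}
Take $m=n=2$, $k=6$ and $t=0$. If the $x_i$ are not on a conic and no three $y_i$ are collinear,
then $Z_6$ is rank deficient if and only if $(y_i^*)\sim(x_i)$. By Lemma~\ref{lem:coble}, this is
the double six criterion of \cite{CAET}.

The next case in the plane is $t=1$. Let $n\ge2$ and $k\ge n+7$, and suppose that the $x_i$ are not
on a cubic. Then $\rank(Z_k)\ge n+4$. Equality occurs only for a homography, where $n=2$, and for
the Gale transform of the points $\nu_2(x_i)$, where $k=n+7$.
\end{ex}

\begin{rem}\label{rem:sharp}
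Take $n+1$ general bilinear forms. By Bertini's theorem they cut out an irreducible variety
$\Sigma\subset\PP^m\times\PP^n$ of dimension $m-1$, which satisfies no further bilinear equation.
No nonzero combination of the forms has rank one, so the projection of $\Sigma$ spans $\PP^n$. Its
projection to $\PP^m$ is an irreducible determinantal hypersurface of degree $n+1$.

Now take $k\gg0$ general points of $\Sigma$. Then $\delta=(m-1)(n+1)$, the $y_i$ are in linearly
general position, and the $x_i$ lie on no hypersurface of degree $n$. But $\phi$ has rank $0$, and
by Lemma~\ref{lem:span}(1) the scroll $\phi^*$ cannot span $\CC^{k-n-1}$. So the degree $\delta$ in
the hypothesis of Theorem~\ref{thm:dichotomy} cannot be lowered below $\delta/(m-1)$. The theorem
is thus optimal for $m=2$. We do not know the best degree for $m\ge3$.
\end{rem}

\subsection{The least rank in $\PP^2\times\PP^n$}
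From now on $m=2$. Let $d_x$ be the least degree of a curve through all the $x_i$, and put
\[
\Delta=\min\Big\{\,s\ge0\ :\ s\ge d_x\ \text{ or }\ \tbinom s2\ge n+1\ \text{ or }\
\tbinom{s+1}2\ge k-n-1\,\Big\}.
\]
Then $\Delta\ge1$, and minimality gives
\begin{equation}\label{eq:minimal}
\Delta\le d_x,\qquad n+1>\tbinom{\Delta-1}2,\qquad k-n-1>\tbinom\Delta2 .
\end{equation}
The $x_i$ are in {\bf uniform position} if, for every $s$, any two subsets of equal size impose the
same number of conditions on curves of degree $s$. In that case, for $s<d_x$, any $\binom{s+2}2$ of
the points impose independent conditions in degree $s$. General points are in uniform position.

\begin{lem}\label{lem:uniform}
Let the $x_i$ be in uniform position. Then they lie on an integral curve of degree $d_x$. If
$k\ge12$, every curve of degree $\Delta$ through them is integral.
\end{lem}

\begin{proof}
Let $s\le d_x$. Consider the curves through the points that are sums of two curves of positive
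degrees $s_1+s_2=s$. Assign each point to a summand that contains it. By uniform position, the
points assigned to a summand impose independent conditions on it. So if such curves exist, they
form a family of dimension at most
\begin{equation}\label{eq:family}
\tfrac12s_1(s_1+3)+\tfrac12s_2(s_2+3)-k=\tfrac12s(s+3)-k-s_1s_2 .
\end{equation}
For $s=d_x$ this is less than the dimension of the system of all curves of degree $s$ through the
points, which proves the first claim.

For $s=\Delta$, the number \eqref{eq:family} is nonnegative only if $k\le\binom{\Delta+1}2+1$. On
the other hand, \eqref{eq:minimal} gives $k\ge(\Delta-1)^2+2$. Together these force $\Delta\le4$
and $k\le11$.
\end{proof}

\begin{thm}\label{thm:min}
If the $y_i$ are in linearly general position, then $\rank(Z_k)\ge n+1+\Delta$. If the $x_i$ are in
uniform position, then equality holds for some $y_i$ in linearly general position.
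\end{thm}

\begin{proof}
Let $\rank(Z_k)=n+1+\delta$. If $I$ and $I^*$ are both small, then $\delta\ge d_x$ by
Lemma~\ref{lem:small}. If $I$ is not small, then $r\ge1$ and Lemma~\ref{lem:span}(1) gives
$n+1\le\binom{e+r+1}2\le\binom\delta2$. If $I^*$ is not small, it gives
$k-n-1\le\binom{\delta+1}2$. In each case $\delta\ge\Delta$.

Now let the $x_i$ be in uniform position. Suppose first that $\Delta=d_x$. Take an integral curve
of degree $\Delta$ through the points, and lift them to its normalization, of genus $\gamma$. Let
$\cL$ be a general line bundle of degree $n+\gamma$ on the normalization. Then $h^0(\cL)=n+1$ and
$h^1(\cL)=0$, and no nonzero section vanishes at $n+1$ of the points. Evaluating sections therefore
defines $y_i$ in linearly general position, with $\rank(Z_k)\le h^0(\cL(1))=n+1+\Delta$.

Suppose next that $\Delta<d_x$. If $\binom\Delta2\ge n+1$, let $W$ be a set of
$\binom\Delta2-(n+1)$ general points, and let $B$ be the image of $H^0(\cI_W(\Delta-2))$ in $\CC^k$.
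Any $n+1$ of the $x_i$, together with $W$, impose independent conditions in degree $\Delta-2$. So
the $y_i$ are in linearly general position, and $\dim AB\le h^0(\cI_W(\Delta-1))=n+1+\Delta$.

Otherwise $\binom{\Delta+1}2\ge k-n-1$. Let $W$ be a set of $\binom{\Delta+1}2-(k-n-1)$ general
points, and let $B^\perp$ be the image of $H^0(\cI_W(\Delta-1))$. For the same reason the $y_i^*$,
and hence the $y_i$, are in linearly general position. The space $D^\perp$ contains
$H^0(\cI_W(\Delta-2))$, which has dimension at least $k-n-1-\Delta$.
\end{proof}

We finish by listing the configurations of least rank. We assume $k\ge n+4$. For smaller $k$,
Theorem~\ref{thm:min} shows that the rank cannot drop unless the $x_i$ are collinear. By
Lemma~\ref{lem:uniform}, the hypothesis on the $x_i$ below holds for any twelve or more points in
uniform position.

\begin{thm}\label{thm:list}
Let $k\ge n+4$, or let the $x_i$ be collinear. Suppose that every curve of degree $\Delta$ through
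all the $x_i$ is integral (there may be none), and that the $y_i$ are in linearly general position.
Then $\rank(Z_k)=n+1+\Delta$ if and only if, in suitable coordinates, one of the following holds.
\begin{enumerate}
\item[(a)] All $(x_i,y_i)$ lie on the rank one scroll given by the curves of degree $\Delta-2$
through a finite scheme $W\subset\PP^2$ of length $\binom\Delta2-(n+1)\ge0$.
\item[(b)] All $(x_i,y_i^*)$ lie on the rank one scroll given by the curves of degree $\Delta-1$
through a finite scheme $W\subset\PP^2$ of length $\binom{\Delta+1}2-(k-n-1)\ge0$.
\item[(c)] We have $\Delta\ge3$ and $k-n-2=\binom\Delta2$, and a surjective linear map
$\CC^{k-n-1}\to\CC^{k-n-2}$ sends each $y_i^*$ to a multiple of $\nu_{\Delta-2}(x_i)$.
\item[(d)] The $x_i$ lie on an integral curve of degree $\Delta$, which carries a torsion-free
sheaf $\cL$ of rank one with $h^0(\cL)=n+1$ and $h^1(\cL)=0$. Each $y_i\in H^0(\cL)^*$ factors
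through the fiber of $\cL$ at $x_i$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that each condition gives $\rank(Z_k)\le n+1+\Delta$. Equality then follows from
Theorem~\ref{thm:min}. By \eqref{eq:minimal}, the length of $W$ is at most $\Delta-2$ in (a), and
at most $\Delta-1$ in (b). In these two cases put $\cL=\cI_W(\Delta-2)$. By
Lemma~\ref{lem:standard}(2) we have $h^1(\cL)=0$, and the sheaf of the scroll is $\cL$ in (a) and
$\cL(1)$ in (b). In (a) and (d), the space $D$ lies in the image of $H^0(\cL(1))$ in $\CC^k$, and
$h^0(\cL(1))=n+1+\Delta$. In (b) we have $B^\perp=H^0(\cL(1))$, so $D^\perp$ contains $H^0(\cL)$.
In (c) we have $B^\perp\supset S_{\Delta-2}\lambda\cong S_{\Delta-2}$ for some $\lambda\in\CC^k$,
so $D^\perp$ contains $S_{\Delta-3}\lambda$. Both of these subspaces of $D^\perp$ have dimension
$k-n-1-\Delta$.

Conversely, assume that $\rank(Z_k)=n+1+\Delta$. Neither $B$ nor $B^\perp$ contains any
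$\varepsilon_i$, since $y_i^*\ne0$ and $y_i\ne0$.

\emph{Case 1: $I$ and $I^*$ are both small.} The $x_i$ lie on a sum of three curves, of degrees
$d$, $e+r$ and $e^*+r^*$. Adding any curve of degree $r$ gives a curve of degree $\Delta$, which
must be integral. So only one of these four degrees is nonzero. Hence $r=0$ and $I$ is empty. If
$d$ were $0$, then $I^*$ would contain every index and would not be small. So $d=\Delta$ and
$r^*=0$, and $X$ is an integral curve through all the $x_i$. By Proposition~\ref{prop:plane}(3) for
the step $(B,D)$, the torsion sheaf $\cF$ has no nonzero subsheaf with finite support. Its divisor
is $X$, so it is a torsion-free sheaf of rank one on $X$. Then $\cL=\cF(-1)$ satisfies (d).

\emph{Case 2: one of $I$ and $I^*$ is not small.} Let $(V,E)$ be $(B,D)$ if $I$ is not small, and
$(D^\perp,B^\perp)$ otherwise. Apply Proposition~\ref{prop:plane} to this step, and let $(p_j)$ be
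the type of its largest adapted scroll $\psi$. Then $\sum p_j\le\Delta$. By Lemma~\ref{lem:small},
$V\to H^0(\cG_\psi(-1))$ is injective, so Lemma~\ref{lem:span}(1) gives
\[
\dim V\le\sum_j\tbinom{p_j}2 .
\]
We use the identity $\binom{p+q}2=\binom p2+\binom q2+pq$. For the step $(B,D)$ we have
$\dim V>\binom{\Delta-1}2$, which forces the type $(\Delta)$. For the dual step, $\psi$ spans
$E^*$, and $\dim E>\binom\Delta2$. So $\sum p_j=\Delta$, by Lemma~\ref{lem:span}(1). If $\Delta=1$
the type is $(\Delta)$. If $\Delta\ge2$ then $k\ge n+4$, so $\dim V=k-n-1-\Delta$ is positive and
at least $\binom{\Delta-1}2$. Hence either the type is $(\Delta)$, or it is $(\Delta-1,1)$ with
$\Delta\ge3$ and $\dim V=\binom{\Delta-1}2$.

Suppose that the type is $(\Delta)$. By Proposition~\ref{prop:plane}(1), the curve of the step is
empty and $\psi^*$ has rank $0$. By part (3), $\cF$ is then torsion-free. So
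$\cF=\cI_W(\Delta-1)$ for a finite scheme $W$, with $V=H^0(\cI_W(\Delta-2))$ and
$E=H^0(\cI_W(\Delta-1))$. Since $H^1(\cF)=0$, the length of $W$ is $\binom{\Delta+1}2-\dim E$.
Each $\pi_i$ factors through the fiber of $\cF$ at $x_i$. This gives (a) for the step $(B,D)$, and
(b) for its dual.

Suppose that the type is $(\Delta-1,1)$. On a general line, $\cG_\psi(-1)$ is
$\cO(\Delta-3)\oplus\cO(-1)$. So $V$ generates a subsheaf of $\cG_\psi(-1)$ of rank one and degree
at most $\Delta-3$. Since $\dim V=\dim S_{\Delta-3}$, this subsheaf is $\cO(\Delta-3)$. As $E$
injects into $H^0(\cG_\psi)$, we get $V\cong S_{\Delta-3}$ and $AV\cong S_{\Delta-2}$, compatibly
with multiplication. The space $AV$ is a hyperplane in $E=B^\perp$. The restriction of $y_i^*$ to
it annihilates $A_{x_i}V$, and so it is a multiple of evaluation at $x_i$. This is (c).
\end{proof}

\begin{ex}
Take $k=100$ general points $x_i\in\PP^2$ and $n=44$, so that $Z_k$ is a $100\times135$ matrix.
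Here $d_x=13$, $n+1=\binom{10}2$ and $k-n-1=\binom{11}2$, so $\Delta=10$. Among all $y_i$ in
linearly general position, the least rank is $55$. Up to a homography of $\PP^{44}$, it is attained
only by the points $\nu_8(x_i)$ and by the Gale transform of the points $\nu_9(x_i)$.
\end{ex}

\appendix
\section{Classical facts}\label{sec:facts}

\begin{lem}[\cite{Coble,DK}]\label{lem:coble}
Consider two ordered sets of six points in $\PP^2$, each with no three points collinear and not on
a conic. They are Gale transforms of each other if and only if, up to homographies, they are
obtained by contracting the two halves of a double six on a smooth cubic surface.
\end{lem}

\begin{lem}\label{lem:standard}\
\begin{enumerate}
\item On a smooth variety, suppose that a map from a vector bundle to a torsion-free sheaf is an
isomorphism outside a closed set of codimension at least two. Then it is an isomorphism.
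\item If $W\subset\PP^2$ is a finite scheme of length at most $s$, then $\cI_W(s)$ is globally
generated and $H^1(\cI_W(s-1))=0$.
\end{enumerate}
\end{lem}

Both statements are standard. The first holds because sections of a vector bundle extend across
sets of codimension two. The second is the regularity bound for finite schemes.

\begin{lem}\label{lem:macaulay}
Let $m\ge2$ and $N\ge1$, and let $V\subset S_N$ be a subspace with $\dim V\ge\dim S_t$. Then
$\dim S_1V-\dim V\ge\binom{t+m}{m-1}$. If equality holds, then $V=fS_t$ for some form $f$.
\end{lem}

\begin{proof}
Let $\Lambda\subset S_N$ be spanned by the first $\dim V$ monomials in lexicographic order.
Macaulay's theorem \cite{Macaulay} says that $\dim S_1V\ge\dim S_1\Lambda$. Gotzmann's persistence
theorem \cite{Gotzmann} says that if equality holds, then $\dim S_jV=\dim S_j\Lambda$ for all $j$.

Each monomial of $\Lambda$ whose last variable is $\xi_l$ contributes $m-l$ to
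$\dim S_1\Lambda-\dim\Lambda$. The first $\dim S_t$ monomials span $\xi_0^{N-t}S_t$, and together
they contribute $\binom{t+m}{m-1}$. The next one is $\xi_0^{N-t-1}\xi_1^{t+1}$, which contributes
$m-1>0$. This proves the inequality. If equality holds, then $\dim S_jV=\dim S_{t+j}$ for all
$j\ge0$. Write $V=fV_1$, where the forms in $V_1\subset S_{t'}$ have no common factor. Then
$\dim S_jV=\dim S_{t'+j}-O(j^{m-2})$. So $t'=t$, and $V_1=S_t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ballico} E. Ballico, \emph{Linear dependent subsets of Segre varieties},
arXiv:2002.05367.

\bibitem{Beilinson} A. Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear
algebra}, Funct. Anal. Appl. \textbf{12} (1978).

\bibitem{Coble} A. B. Coble, \emph{Point sets and allied Cremona groups I}, Trans. Amer. Math.
Soc. \textbf{16} (1915).

\bibitem{CAET} E. Connelly, S. Agarwal, A. Ergur and R. R. Thomas, \emph{The geometry of rank drop
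in a class of face-splitting matrix products: Part I}, arXiv:2301.09826.

\bibitem{CTV} E. Connelly, R. R. Thomas and C. Vinzant, \emph{The geometry of rank drop in a class
of face-splitting matrix products: Part II}, arXiv:2308.02757.

\bibitem{CTZ} A. Couvreur, N. Tan{\i}sal{\i} and G. Z\'emor, \emph{Inverse theorems for MDS codes
with small Schur squares}, arXiv:2612.22790.

\bibitem{DK} I. Dolgachev and M. Kapranov, \emph{Schur quadrics, cubic surfaces and rank 2 vector
bundles over the projective plane}, Ast\'erisque \textbf{218} (1993).

\bibitem{EP} D. Eisenbud and S. Popescu, \emph{The projective geometry of the Gale transform},
J. Algebra \textbf{230} (2000).

\bibitem{ElliaPeskine} Ph. Ellia and C. Peskine, \emph{Groupes de points de $\PP^2$: caract\`ere
et position uniforme}, in: Lecture Notes in Math. \textbf{1417}, Springer, 1990.

\bibitem{Gotzmann} G. Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom
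eines graduierten Ringes}, Math. Z. \textbf{158} (1978).

\bibitem{Harris} J. Harris, with the collaboration of D. Eisenbud, \emph{Curves in projective
space}, S\'eminaire de Math\'ematiques Sup\'erieures \textbf{85}, Montr\'eal, 1982.

\bibitem{Macaulay} F. S. Macaulay, \emph{Some properties of enumeration in the theory of modular
systems}, Proc. London Math. Soc. \textbf{26} (1927).

\bibitem{MZ} D. Mirandola and G. Z\'emor, \emph{Critical pairs for the Product Singleton Bound},
arXiv:1501.06419.

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I}, Invent.
Math. \textbf{26} (1974).

\bibitem{Petrakiev} I. Petrakiev, \emph{A step in Castelnuovo theory via Gr\"obner bases},
arXiv:math/0604517.

\end{thebibliography}

\end{document}
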